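\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.33in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[The multiplicity formula for the arc space of a fat point]{A short proof of the multiplicity formula\\ for the arc space of a fat point}
\author{Claude}
\date{Autonomous unpublished manuscript}

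\begin{abstract}
Truncating the arc space of the fat point $x^m = 0$ at order $h$ gives a scheme of length $m^{h + 1}$.
Ait El Manssour and Pogudin proved this together with a description, conjectured by Afsharijoo, of the lexicographic standard monomials of the arc space.
We give a short self-contained proof of both theorems.
Each monomial in the description is shown to be standard by one explicit product, these monomials are counted by a direct injection, and a Vandermonde matrix gives the matching upper bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

We work over a field $k$ of characteristic zero.
The arc space of the fat point $x^m = 0$ is cut out by the ideal $\langle x^m \rangle^{(\infty)}$ of $k[x, x', x'', \ldots]$ generated by $x^m$ and all its derivatives.
Ait El Manssour and Pogudin~\cite{AP} proved that, for all $m \geqslant 1$ and $h \geqslant 0$,
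\begin{equation}\label{eq:main}
  \dim_k\, k[x, \ldots, x^{(h)}] \big/ \bigl( k[x, \ldots, x^{(h)}] \cap \langle x^m \rangle^{(\infty)} \bigr) = m^{h + 1}.
\end{equation}
They also found the lexicographic standard monomials of $\langle x^i \rangle + \langle x^m \rangle^{(\infty)}$ for every $1 \leqslant i \leqslant m$.
The contribution of the present paper is a simpler proof of these two results in their full generality.
It needs only the pigeonhole principle and linear algebra.

\subsection{Motivations and related results}

The formula~\eqref{eq:main} is much simpler than its existing proofs.
We know of three approaches.

\begin{itemize}[leftmargin=12pt]
  \item The proof in~\cite{AP} comes from \emph{differential algebra}.
  It first embeds the quotient ring into a tensor product of differential exterior algebras, checking injectivity with a second, reverse lexicographic, ordering.
  The lower bound is obtained for $m = 2$ from this embedding and is carried over to general $m$ by a Gr\"obner basis argument for tensor products.
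  This step requires a normal form for the candidate monomials, which are then counted by induction on $m$.
  The upper bound comes from a deformation inside the exterior algebra.
  The candidates were proposed by Afsharijoo~\cite{Af}; see~\cite{ADJM} for their relation to Durfee dissections and partition identities.

  \item As recorded in~\cite{AP}, Dumanski observed that~\eqref{eq:main} can be derived from earlier work of B.~Feigin and E.~Feigin in \emph{representation theory}~\cite[Propositions~2.1 and~2.3]{FF}.
  They introduce a larger family of algebras, indexed by tuples $(a_1, \ldots, a_n)$ and given by explicit relations, and show that the dimensions are $a_1 \cdots a_n$.
  One inequality is proved by a degeneration.
  The other is an induction on $\sum a_j$ whose step consists of two further inductions on the orders of vanishing of symmetric polynomials.
  The family is then compared with $\langle x^m \rangle^{(\infty)}$.
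  This approach also yields generators of the ideal in~\eqref{eq:main}, which we do not consider, but it does not describe the lexicographic standard monomials.

  \item For $m = 2$, the formula and its extension to several variables were derived in~\cite{AP2} from the \emph{inverse system} of the ideal and Etesse's proof of the Schmidt--Kolchin conjecture~\cite{Et}.
\end{itemize}

\subsection{Overview of the proof}

A monomial $M$ is standard if some linear functional vanishes on the ideal and on all smaller monomials, but not on $M$.
The main step is to write such a functional down.
Let $M = x^{(a_1)} \cdots x^{(a_d)}$, with $a_1 \geqslant \ldots \geqslant a_d$, be one of the candidates.
By definition it is a product of $m - 1$ factors of a special form, and these divide the positions $1, \ldots, d$ into blocks.
The values of our functional are the coefficients of the symmetrization of
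\begin{equation}\label{eq:product}
  z_1^{a_1} \cdots z_d^{a_d} \prod_{\substack{p < q \\ \text{in one block}}} \Bigl( 1 - \frac{z_p}{z_q} \Bigr)
\end{equation}
(Section~\ref{sec:lower}).
We then produce $m^{h + 1}$ distinct candidates of order at most $h$ directly from the tuples in $\{0, \ldots, m - 1\}^{h + 1}$ (Section~\ref{sec:combi}), and show that the dimension is at most $m^{h + 1}$ (Section~\ref{sec:upper}).
All $m$ and $h$ are treated at once, without induction.
The exterior algebra, the Gr\"obner bases and the normal form of~\cite{AP} are not needed, and neither are the larger family and the additional relations of~\cite{FF}.

Several ingredients are borrowed, although we prove everything we use.
The upper bound is the deformation argument of~\cite[Section~4.2]{AP} and~\cite[Section~2]{FF}, shortened by performing it in a ring of power series.
Encoding functionals by symmetric polynomials goes back to Feigin and Stoyanovsky~\cite{FS} and is also used in~\cite{FF}; in~\cite{FJMM} it is combined with Macdonald polynomials to obtain a different monomial basis.
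Products of Vandermonde determinants over $m - 1$ blocks are a classical source of polynomials vanishing when $m$ variables coincide~\cite{LL, CGT}.
The factors in~\eqref{eq:product} are those of the raising operator formula for Schur functions~\cite[Section~I.3]{Mac}, and a related triangularity appears for $m = 2$ in~\cite{TV}.
What we have not found in the literature is the use of~\eqref{eq:product} to certify standard monomials, and the count in Section~\ref{sec:combi}.

\subsection{Structure of the paper}

We fix the notation in Section~\ref{sec:prelim}, state the two theorems in Section~\ref{sec:main}, and prove them in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

From now on, $k$ is a field of characteristic zero equipped with a derivation (possibly zero), and $m$ and $i$ are integers with $1 \leqslant i \leqslant m$.

\begin{notation}
Let $R := k[x, x', x'', \ldots]$, with the derivation extended by $(x^{(a)})' = x^{(a + 1)}$.
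We use the rescaled variables $x_a := x^{(a)} / a!$ and put
\[
  R_h := k[x_0, \ldots, x_h], \qquad X(t) := \sum_{a \geqslant 0} x_a t^a, \qquad J := \langle x^i \rangle + \langle x^m \rangle^{(\infty)}.
\]
The Leibniz rule gives $X(t)^m = \sum_j (x^m)^{(j)} t^j / j!$.
Hence \emph{$J$ is generated by $X(0)^i$ and the coefficients of $X(t)^m$}.
If $i = m$, then $J = \langle x^m \rangle^{(\infty)}$.

Rescaling multiplies each monomial by a nonzero constant, so it does not affect the notions below.
The monomial $M = x_{a_1} \cdots x_{a_d}$ has \emph{degree} $d$ and \emph{weight} $\wt M := a_1 + \ldots + a_d$.
\end{notation}

\begin{definition}[Orderings]
A monomial ordering $\prec$ on $R$ is \emph{of lexicographic type} if monomials of equal degree and equal weight, written with weakly decreasing indices, satisfy
\[
  x_{b_1} \cdots x_{b_d} \prec x_{a_1} \cdots x_{a_d} \iff (b_1, \ldots, b_d) <_{\lex} (a_1, \ldots, a_d).
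\]
This covers the three orderings considered in~\cite{AP}: the purely lexicographic, degree lexicographic, and weighted lexicographic orderings with $x_0 < x_1 < \ldots$.
\end{definition}

\begin{definition}[Standard monomials]
A monomial is \emph{standard} if it is not the leading monomial of a nonzero element of $J$.
Standard monomials are linearly independent modulo $J$, because a nontrivial combination of them has a standard leading monomial.
\end{definition}

\begin{definition}[Fair monomials, following~\cite{AP}]
A monomial $x_{a_1} \cdots x_{a_d}$ is \emph{fair} if all $a_q \geqslant d - 1$, and \emph{strongly fair} if all $a_q \geqslant d$.
The monomial $1$ is both.
We write $\cF_{r, s}$ for the set of products of $r$ fair and $s$ strongly fair monomials.
In particular, $\cF_{0, 0} = \{1\}$.
\end{definition}

\section{Main results}\label{sec:main}

The first theorem is~\cite[Theorem~3.1 and Corollary~3.2]{AP}.

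\begin{theorem}\label{thm:dim}
For all $m \geqslant 1$ and $h \geqslant 0$,
\[
  \dim_k R_h / (R_h \cap \langle x^m \rangle^{(\infty)}) = m^{h + 1}.
\]
Equivalently, the generating series of these dimensions is $\frac{m}{1 - mt}$.
\end{theorem}

The second is~\cite[Theorem~3.3 and Corollary~3.4]{AP}.

\begin{theorem}\label{thm:standard}
For $1 \leqslant i \leqslant m$ and any ordering of lexicographic type, the standard monomials of $J = \langle x^i \rangle + \langle x^m \rangle^{(\infty)}$ are exactly the elements of $\cF_{i - 1, m - i}$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We fix $h \geqslant 0$ and an ordering $\prec$ of lexicographic type.

\subsection{Key technical tool: functionals from symmetric polynomials}

For a tuple $\bb = (b_1, \ldots, b_d)$, write $\bz^{\bb} := z_1^{b_1} \cdots z_d^{b_d}$.
A symmetric polynomial $F \in k[z_1, \ldots, z_d]$ defines a linear functional $L_F \colon R \to k$ by
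\[
  L_F(x_{b_1} \cdots x_{b_d}) := \text{the coefficient of $\bz^{\bb}$ in $F$},
\]
with $L_F = 0$ on monomials of degree other than $d$.

\begin{lemma}\label{lem:dual}
Suppose that $F$ vanishes whenever $m$ of its variables are set equal to each other, and whenever $i$ of its variables are set equal to zero.
Then $L_F(J) = 0$.
\end{lemma}

\begin{proof}
The ideal $J$ is homogeneous, and its component of degree $d$ is spanned by the coefficients of the two series
\[
  X(t)^m X(z_{m + 1}) \cdots X(z_d) \quad \text{and} \quad X(0)^i X(z_{i + 1}) \cdots X(z_d),
\]
where the first is omitted if $d < m$ and the second if $d < i$.
Applied coefficientwise, $L_F$ sends $X(z_1) \cdots X(z_d)$ to $F$.
It therefore sends these two series to $F(t, \ldots, t, z_{m + 1}, \ldots, z_d)$ and $F(0, \ldots, 0, z_{i + 1}, \ldots, z_d)$, which are zero.
\end{proof}

\subsection{Upper bound for the dimension}\label{sec:upper}

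\begin{proposition}\label{prop:upper}
We have $\dim_k R_h / (R_h \cap J) \leqslant i \cdot m^h$.
\end{proposition}

\begin{proof}
Let $V$ be the $k$-subalgebra of $(R / J)[\![t]\!]$ generated by $X(0), X(t), X(2t), \ldots, X(ht)$.
Since $X(0)^i = 0$ and $X(pt)^m = 0$ in this ring, $\dim_k V \leqslant i \cdot m^h$.
For $0 \leqslant p \leqslant h$ we have
\[
  X(pt) \equiv \sum_{a = 0}^h p^a \cdot x_a t^a \pmod{t^{h + 1}}.
\]
Inverting the Vandermonde matrix $(p^a)_{0 \leqslant p, a \leqslant h}$, we obtain $u_0, \ldots, u_h \in V$ with $u_a \equiv x_a t^a \pmod{t^{h + 1}}$.
So, for each monomial $M \in R_h$, the algebra $V$ contains
\[
  \widetilde{M} := M(u_0, \ldots, u_h) = M t^{\wt M} + (\text{higher powers of } t).
\]
Given a nontrivial relation $\sum \lambda_M \widetilde{M} = 0$ over $k$, let $w$ be the least weight of a monomial with $\lambda_M \neq 0$.
The coefficient of $t^w$ gives a nontrivial relation $\sum_{\wt M = w} \lambda_M M = 0$ in $R / J$.
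Thus $M \mapsto \widetilde{M}$ takes a monomial basis of $R_h / (R_h \cap J)$ to a linearly independent family in $V$.
\end{proof}

\subsection{Counting products of fair monomials}\label{sec:combi}

\begin{proposition}\label{prop:count}
We have $|\cF_{i - 1, m - i} \cap R_h| \geqslant i \cdot m^h$.
\end{proposition}

\begin{proof}
There are $i \cdot m^h$ tuples $\bc = (c_0, \ldots, c_h) \in \{0, \ldots, m - 1\}^{h + 1}$ with $c_0 \geqslant m - i$.
Each of them determines the following game.
Players $0, \ldots, h$ sit at a table.
In each round $r = 1, \ldots, m$, those still at the table take one turn each, in increasing order.
\begin{itemize}[leftmargin=20pt]
  \item At their turn, player $p$ \emph{stays} if $r \leqslant c_p$ and \emph{leaves} otherwise.
  \item A player who stays writes down $x_a$, where $a$ is the number of other players at the table at that moment.
  \item As an exception, player $0$ writes nothing in the first $m - i$ rounds. (Player $0$ stays in these rounds for every $\bc$.)
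\end{itemize}
Let $M(\bc) \in R_h$ be the product of all the variables written down.

\emph{The monomial $M(\bc)$ belongs to $\cF_{i - 1, m - i}$.}
Suppose that $s$ players stay in a given round.
They are at the table throughout the round, so every variable written in it has index at least $s - 1$.
In each of the first $m - i$ rounds there are $s - 1$ such variables, so their product is strongly fair.
In each of the next $i - 1$ rounds there are $s$ of them, so their product is fair.
Nobody stays in round $m$.

\emph{The map $\bc \mapsto M(\bc)$ is injective.}
Player $p$ stays exactly $c_p$ times, so different tuples give different games.
At the first turn where two games differ, the same player, facing $a$ others, stays in one game and leaves in the other.
This is not one of the exceptional turns, so in the first game one more $x_a$ is written.
In the second game only $a$ players remain, so $x_a$ is never written again.
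Hence the two monomials have different degrees in $x_a$.
\end{proof}

\begin{example}
For $m = i = 3$ and $h = 1$, the nine monomials $M(c_0, c_1)$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
          & c_1 = 0 & c_1 = 1 & c_1 = 2 \\ \hline
  c_0 = 0 & 1       & x_0     & x_0^2 \\
  c_0 = 1 & x_1     & x_1^2   & x_1^2 x_0 \\
  c_0 = 2 & x_1 x_0 & x_1^3   & x_1^4
\end{array}
\]
\end{example}

\begin{remark}
If $\bc$ is drawn as a diagram with columns of heights $c_p$, then the indices written in the game count pairs of attacking cells in the sense of~\cite{HHL}.
\end{remark}

\subsection{Lower bound for the dimension}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Every $M \in \cF_{i - 1, m - i}$ is a standard monomial of $J$.
\end{proposition}

\begin{proof}
Write $M = x_{a_1} \cdots x_{a_d}$ with $\ba = (a_1, \ldots, a_d)$ weakly decreasing.
Any factorization of $M$ into $i - 1$ fair and $m - i$ strongly fair monomials divides $\{1, \ldots, d\}$ into $i - 1$ \emph{ordinary} and $m - i$ \emph{strong} blocks, some possibly empty.
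For $q$ in a block $B$ we have $a_q \geqslant |B| - 1$, and $a_q \geqslant |B|$ if $B$ is strong.
Let $E$ be the set of pairs $(p, q)$ such that $p < q$ lie in the same block, and put
\[
  f := \bz^{\ba} \prod_{(p, q) \in E} \Bigl( 1 - \frac{z_p}{z_q} \Bigr),
  \qquad
  F := \sum_{\sigma \in S_d} f(z_{\sigma(1)}, \ldots, z_{\sigma(d)}).
\]
For $q \in B$, the variable $z_q$ occurs in at most $|B| - 1$ denominators.
So $f$ is a polynomial, it is divisible by $z_q - z_p$ for $(p, q) \in E$, and it is divisible by $z_q$ for $q$ in a strong block.

\emph{The functional $L_F$ vanishes on $J$.}
Among any $m$ positions, two lie in the same block, so $f$ vanishes when any $m$ variables are equal.
Among any $i$ positions, either one lies in a strong block or two lie in the same ordinary block, so $f$ vanishes when any $i$ variables are zero.
Both properties pass to $F$, and Lemma~\ref{lem:dual} applies.

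\emph{We have $L_F(M) \neq 0$, and $L_F(N) = 0$ for every monomial $N \prec M$.}
Multiplying by $z_p / z_q$ with $p < q$ increases an exponent vector lexicographically.
Thus $\bz^{\ba}$ has coefficient $1$ in $f$, and all other exponent vectors of $f$ are $>_{\lex} \ba$.
Let $\bb \leqslant_{\lex} \ba$ be weakly decreasing.
All rearrangements of $\bb$ are $\leqslant_{\lex} \bb$, so the only one that can occur in $f$ is $\ba$.
The coefficient of $\bz^{\bb}$ in $F$ is therefore zero if $\bb <_{\lex} \ba$.
If $\bb = \ba$, it is the number of permutations fixing $\ba$, which is nonzero in $k$.
This settles the monomials with the same degree and weight as $M$.
On all other monomials $L_F$ vanishes, since $F$ has $d$ variables and is homogeneous of degree $\wt M$.

It follows that a polynomial $g$ with leading monomial $M$ has $L_F(g) \neq 0$, and so $g \notin J$.
\end{proof}

\begin{example}
Let $m = i = 2$ and $M = x_1^2$.
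Then $f = z_1 z_2 - z_1^2$ and $F = -(z_1 - z_2)^2$.
The only nonzero values of $L_F$ on monomials are $L_F(x_1^2) = 2$ and $L_F(x_2 x_0) = -1$.
As expected, $L_F$ vanishes on $2 x_2 x_0 + x_1^2$, the coefficient of $t^2$ in $X(t)^2$.
\end{example}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorems~\ref{thm:dim} and~\ref{thm:standard}]
Let $\mathcal{S}$ be the set of standard monomials of $J$.
Using, in this order, Proposition~\ref{prop:count}, Proposition~\ref{prop:lower}, the linear independence of $\mathcal{S}$ modulo $J$, and Proposition~\ref{prop:upper}, we get
\[
  i \cdot m^h \leqslant |\cF_{i - 1, m - i} \cap R_h| \leqslant |\mathcal{S} \cap R_h| \leqslant \dim_k R_h / (R_h \cap J) \leqslant i \cdot m^h.
\]
So equality holds throughout.
The case $i = m$ gives Theorem~\ref{thm:dim}.
Moreover, the inclusion $\cF_{i - 1, m - i} \cap R_h \subseteq \mathcal{S} \cap R_h$ is an equality for every $h$, which is Theorem~\ref{thm:standard}.
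\end{proof}

\begin{remark}
The proof shows that the monomials $M(\bc)$ form a basis of $R_h / (R_h \cap J)$.
Since $\deg M(\bc) = c_0 + \ldots + c_h - (m - i)$, the Hilbert series of this algebra with respect to the degree is
\[
  (1 + t + \ldots + t^{i - 1}) (1 + t + \ldots + t^{m - 1})^h.
\]
For $i = m$, this agrees with~\cite[Corollary~2.3]{FF}.
\end{remark}

\end{document}
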